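\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dL}{\,d\mathcal{L}}
\newcommand{\dn}{\partial_{\mathbf n}}

\title[Resonances in sectors]
{A short proof of Christiansen's theorems on resonances in sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christiansen's asymptotics for the number of
resonances in a sector, averaged over a holomorphic family of potentials,
and of her companion theorem for parameters outside a pluripolar set.
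Green's formula bounds the error in the count by a single non-negative
superharmonic function of the parameter, and the mean value inequality
shows that this function tends to zero. We include a brief proof of the
sharp bound on the scattering determinant on which the argument rests.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simpler proof of the results of
Christiansen \cite{C12} on the distribution of resonances in sectors.
The principal one is an asymptotic formula for the expected number of
resonances of a family of Schr\"odinger operators.

Let $d$ be odd, let $B=\{x\in\R^d:|x|<a\}$, and let $V\in L^\infty(B)$ be
complex-valued and extended by zero to $\R^d$. The resolvent
$R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$, viewed as a map from
$L^2_{\rm comp}$ to $L^2_{\rm loc}$, continues meromorphically from
$\C_+=\{\Im\lambda>0\}$ to $\C$. Its poles are the \emph{resonances}, which
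we always count with multiplicity. We write $n_V(r)$ for their number in
$\{|\lambda|\le r\}$, and $n_V(r,\varphi,\theta)$ for their number in the
closed sector $\{te^{i\alpha}:0\le t\le r,\ \varphi\le\alpha\le\theta\}$. Put
$$N_V(r)=\int_0^r\frac{n_V(t)-n_V(0)}{t}\,dt,$$
and define $N_V(r,\varphi,\theta)$ in the same way.

For $d=1$, Zworski \cite{Z87} found the asymptotics of $n_V(r)$ for every $V$.
From now on $d\ge3$. No such result is then possible, since there are
non-zero complex potentials without resonances \cite{C06}. There is, however,
a sharp upper bound. With the principal square root, set
$$\rho(w)=\ln\frac{1+\sqrt{1-w^2}}{w}-\sqrt{1-w^2},\qquad w\in\C_+,$$
and for $0<\theta<\pi$ set
\begin{equation}\label{eq:hd}
h_d(\theta)=\frac{4}{(d-2)!}\int_0^\infty
\frac{[-\Re\rho(te^{i\theta})]_+}{t^{d+1}}\,dt,
\qquad c_d=\frac{d}{2\pi}\int_0^\pi h_d(\alpha)\,d\alpha .
\end{equation}
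Then $N_V(r)\le c_da^dr^d/d+o(r^d)$. The exponent is due to Zworski
\cite{Z89b} and the constant to Stefanov \cite{St}. Following \cite{C12}, let
$$\M_a=\{V\in L^\infty(B):\ n_V(r)=c_da^dr^d+o(r^d)
\text{ as }r\to\infty\}.$$
By \cite{Z89a,St}, this class contains $v(|x|)$ whenever $v\in C^2([0,a])$
is real and $v(a)\neq0$.

We turn to the statements. The function $h_d$ is $C^1$ on $(0,\pi)$ by
Lemma \ref{l:hd}, so we may define
\begin{equation}\label{eq:sigma}
\sigma(\theta)=
\begin{cases}
0,&\theta\le0,\\
h_d'(\theta)+d^2\int_0^\theta h_d(\alpha)\,d\alpha,&0<\theta<\pi,\\
d^2\int_0^\pi h_d(\alpha)\,d\alpha=2\pi d\,c_d,&\theta\ge\pi.
\end{cases}
\end{equation}

\begin{thm}\label{t:polar}
Let $\Omega\subset\C^p$ be open and connected, let $z\mapsto V(z)$ be a
holomorphic map from $\Omega$ to $L^\infty(B)$, and assume that
$V(z_0)\in\M_a$ for some $z_0\in\Omega$. Then there is a pluripolar set
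$E\subset\Omega$ such that, for all $z\in\Omega\setminus E$ and all
$\theta\in(0,\pi)$,
\begin{gather*}
\limsup_{r\to\infty}\frac{N_{V(z)}(r)}{r^d}=\frac{c_da^d}{d},\\
\limsup_{r\to\infty}\frac{N_{V(z)}(r,\pi,\pi+\theta)}{r^d}
\ge\frac{a^d}{2\pi d^2}\,\sigma(\theta)
\ge\frac{a^d}{2\pi d^2}\,h_d'(0+).
\end{gather*}
\end{thm}

This contains \cite[Theorem 1.2]{C12}, where the exceptional set may depend
on $\theta$ and the last constant is half as large. The main theorem is the
next one. Here and below $d\mathcal L$ denotes Lebesgue measure.

\begin{thm}\label{t:main}
Under the hypotheses of Theorem \ref{t:polar}, let
$0\le\varphi<\theta\le\pi$. As $r\to\infty$,
$$\frac{n_{V(z)}(r)}{r^d}\to c_da^d,\qquad
\frac{n_{V(z)}(r,\pi+\varphi,\pi+\theta)}{r^d}\to
\frac{a^d}{2\pi d}\big(\sigma(\theta)-\sigma(\varphi)\big)$$
in $L^1_{\rm loc}(\Omega)$. In particular, for every $\psi\in C_c(\Omega)$,
\begin{align*}
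\int_\Omega\psi(z)\,n_{V(z)}(r)\dL
&=c_da^dr^d\int_\Omega\psi\dL+o(r^d),\\
\int_\Omega\psi(z)\,n_{V(z)}(r,\pi+\varphi,\pi+\theta)\dL
&=\frac{\sigma(\theta)-\sigma(\varphi)}{2\pi d}\,a^dr^d
\int_\Omega\psi\dL+o(r^d).
\end{align*}
\end{thm}

The last two formulas contain all three assertions of
\cite[Theorem 1.3]{C12}, including the one for sectors that touch the real
axis. A constant family gives \cite[Proposition 1.1 and Corollary 1.4]{C12}:

\begin{cor}\label{c:single}
If $V\in\M_a$ and $0\le\varphi<\theta\le\pi$, then
$$n_V(r,\pi+\varphi,\pi+\theta)=
\frac{\sigma(\theta)-\sigma(\varphi)}{2\pi d}\,a^dr^d+o(r^d).$$
\end{cor}

The proof in \cite{C12} first shows that the scattering determinant
$s_{V(z_0)}$ has completely regular growth. It then applies a Jensen formula
in a sector, averages over the radius, the angle and balls in $\Omega$, and
invokes a theorem on upper limits of plurisubharmonic functions. Two Tauberian
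steps and a covering argument remove the averages. Borthwick and Crompton
\cite{BC} follow this plan on hyperbolic space. Dinh and Vu \cite{DV} obtain
asymptotics of $n_{V(z)}(r)$ off a pluripolar set, but under the stronger
hypothesis of a power saving at $z_0$; Cunningham \cite{Cu} extends their
theorem to even dimensions. Closest to this paper is the work of Dinh and
Nguy\^en \cite{DN}. They reprove Corollary \ref{c:single} by showing that,
for one potential in $\M_a$, the rescaled resonances converge weakly to the
Laplacian of an explicit function. For this they use subharmonic potentials
of symmetrized measures on the whole plane.

Our argument runs as follows. Let $F_r(z)\ge0$ be the amount by which
$\ln|s_{V(z)}|$ falls short of its sharp upper bound, integrated over a
half-annulus of size $r$ and normalized. Green's formula shows that
$F_r(z_0)\to0$, and also that $F_r(z)$ controls the error in the count for
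every sector. Since $F_r$ is superharmonic, $\int_KF_r\le C_KF_r(z_0)$ for
compact $K$, and this proves Theorem \ref{t:main}. The test functions in
Green's formula need not vanish on the real axis, so resonances near the axis
are counted along with the others. We need no theory of completely regular
growth, no Tauberian argument, no factorization of $s_V$, and no prior
treatment of a single potential.

Several ideas are borrowed. The use of plurisubharmonicity in $z$ is
Christiansen's \cite{C05,C12}. The limit measure, and the passage from weak
convergence to sectors, are as in \cite{DN}. Lemma \ref{l:green} is a version
for general test functions of Froese's Jensen formula in a half-disc
\cite{Fr}. Half-annuli are used in \cite{CH}, and the local choice of their
inner radius appears in \cite{Cu}. The sharp bound on $s_V$ is Stefanov's
\cite[Theorem 5]{St}, in the uniform form of \cite[Theorem 3.3]{DV}.
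That bound is quoted in \cite{C12} and \cite{DN}; we prove it in
Section \ref{s:functions}, with Kapteyn's inequality in place of Olver's
uniform expansions. Thus the proofs below rely only on textbook results.

\section{Two lemmas from complex analysis}

For $0<R<r$ let $G(R,r)=\{\lambda\in\C_+:R<|\lambda|<r\}$. Let $\Gamma(R,r)$
be the path made of $[-r,-R]$, the upper half of the circle $|\lambda|=R$,
and $[R,r]$. We write $\dn$ for the outward normal derivative on
$\partial G(R,r)$.

\begin{lemma}\label{l:green}
Let $f$ be holomorphic near the closure of $G=G(R,r)$, with no zeros on
$\partial G$, and let $L$ be a continuous logarithm of $f$ on
$\Gamma=\Gamma(R,r)$. If $\eta\in C^2(\overline G)$ is real and vanishes for
$|\lambda|=r$, then
\begin{multline*}
\bigg|\,2\pi\sum_{\zeta}\eta(\zeta)-\int_G\ln|f|\,\Delta\eta\dL
+r\int_0^\pi\big(\ln|f|\,\dn\eta\big)(re^{i\theta})\,d\theta\,\bigg|\\
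\le\int_\Gamma|L|\,|\nabla\eta|\,|d\lambda|,
\end{multline*}
where $\zeta$ runs over the zeros of $f$ in $G$, with multiplicity.
\end{lemma}

\begin{proof}
Write $L=u+iv$. Since $\Delta\ln|f|=2\pi\sum\delta_\zeta$, Green's formula
shows that the expression between the bars equals
$\int_\Gamma(\eta\,\dn u-u\,\dn\eta)\,|d\lambda|$. By the Cauchy--Riemann
equations $\dn u=\partial_\tau v$, where $\partial_\tau$ is the derivative in
arc length along $\Gamma$. As $\eta(\pm r)=0$, integration by parts turns the
integral into $-\int_\Gamma(v\,\partial_\tau\eta+u\,\dn\eta)\,|d\lambda|$.
\end{proof}

The second lemma is the classical weak Harnack inequality.

\begin{lemma}\label{l:harnack}
Let $\Omega\subset\C^p$ be open and connected, $z_0\in\Omega$, and
$K\subset\Omega$ compact. There is a constant $C$ such that
$\int_KF\dL\le CF(z_0)$ for every superharmonic $F\ge0$ on $\Omega$.
\end{lemma}

\begin{proof}
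Call an open ball $U$ of radius $\delta$ \emph{small} if the concentric ball
of radius $4\delta$ lies in $\Omega$. For $y\in U$, the ball of radius
$2\delta$ about $y$ contains $U$, so the mean value inequality gives
$$\int_UF\dL\le2^{2p}\mathcal L(U)\,F(y).$$
If $z_0\in U$, take $y=z_0$. If $U$ meets another small ball $U'$, average
over $y\in U\cap U'$ to get $\int_UF\le C\int_{U'}F$. Finally, $K$ is covered
by finitely many small balls, and each is joined to $z_0$ by a finite chain of
overlapping small balls.
\end{proof}

\section{The function $h_d$ and the scattering determinant}
\label{s:functions}

For $\nu\ge0$ and $w\in\C_+$ we have $\nu^2-w^2\notin(-\infty,0]$. Let
$q=\sqrt{\nu^2-w^2}$, with $\Re q>0$, and define the smooth function
$$g(\nu,w)=\Re q-\nu\ln\Big|\frac{\nu+q}{w}\Big| .$$
Then $g(0,w)=\Im w$, and $g(\nu,w)=-\nu\Re\rho(w/\nu)$ for $\nu>0$. For
$\nu>0$ we also have $|\nu+q|>|w|$, because $(\nu+q)(\nu-q)=w^2$ and
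$|\nu+q|>|\nu-q|$. Differentiation gives
$$\partial_\nu g=-\ln\Big|\frac{\nu+q}{w}\Big|,\qquad
\frac{d}{dt}g(\nu,tw)\Big|_{t=1}=\Re q .$$
So $g$ is strictly decreasing in $\nu$, and increases along rays in $w$.
Moreover,
\begin{equation}\label{eq:g}
g(\nu,w)\le\Im w\ \text{ for all }\nu,\qquad
g(\nu,w)\le-\nu\ \text{ for }\nu\ge e^3|w|,
\end{equation}
since in the latter range $|q|\le2\nu$ and $|\nu+q|\ge\nu$.

Set $H(\lambda)=a^d|\lambda|^dh_d(\arg\lambda)$ on $\C_+$, and $H=0$ on
$\C\setminus\C_+$. The substitution $t=a|\lambda|/\nu$ in \eqref{eq:hd} gives
\begin{equation}\label{eq:H}
H(\lambda)=\frac4{(d-2)!}\int_0^\infty g_+(\nu,a\lambda)\,\nu^{d-2}\,d\nu,
\qquad\lambda\in\C_+,
\end{equation}
where $g_+=\max(g,0)$.

\begin{lemma}\label{l:hd}
The function $h_d$ is $C^1$ on $(0,\pi)$, and
$0\le h_d(\theta)\le C\sin\theta$. In particular, $H$ is continuous on $\C$.
\end{lemma}

\begin{proof}
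Take $a\lambda=e^{i\theta}$ in \eqref{eq:H}. By \eqref{eq:g}, the integral is
over $[0,e^3]$ and $g_+\le\sin\theta$. For each $\theta$, the function
$g(\nu,e^{i\theta})$ vanishes at only one $\nu$. Dominated convergence
therefore allows us to differentiate under the integral sign, and shows that
the derivative is continuous.
\end{proof}

From now on we regard the free resolvent $R_0(\lambda)$ as an operator on
$L^2(B)$. We use three standard facts \cite[Sections 3.1 and 3.4]{DZ}.
\begin{enumerate}
\item[(i)] $R_0(\lambda)$ is an entire function with values in the Schatten
class $\mathfrak S_d$, and $\|R_0(\lambda)\|\le C/|\lambda|$ for
$\Im\lambda\ge0$.
\item[(ii)] If $P(\lambda):L^2(\mathbb S^{d-1})\to L^2(B)$ has kernel
$e^{i\lambda x\cdot\omega}$, then
$$R_0(\lambda)-R_0(-\lambda)=
\tfrac i2(2\pi)^{1-d}\lambda^{d-2}P(\lambda)P(\bar\lambda)^*.$$
\item[(iii)] The resonances are the zeros, with multiplicity, of the
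regularized determinant $D_V(\lambda)=\det_d(I+VR_0(\lambda))$.
\end{enumerate}
By (iii) and Hurwitz's theorem, the number of resonances in a compact set is
an upper semicontinuous function of $V$. In particular it is Borel measurable
and locally bounded.

Fix $M>0$. Choose $r_0\ge2$ so that $M\|R_0(\lambda)\|\le1/8$ on
$$\Lambda=\{\lambda:\Im\lambda\ge0,\ |\lambda|\ge r_0\}.$$
For $\|V\|_\infty\le M$ and $\lambda$ near $\Lambda$, put
\begin{gather*}
Q=(I+VR_0(\lambda))^{-1}V\big(R_0(-\lambda)-R_0(\lambda)\big),\\
s_V(\lambda)=\det(I+Q).
\end{gather*}
By (ii), $Q$ is of trace class, and $s_V(\lambda)$ is holomorphic in
$(V,\lambda)$. This is the determinant of the scattering matrix, although we
shall not need that fact.

\begin{prop}\label{p:s}
There is a constant $A=A(d,a,M)$ such that the following hold whenever
$\|V\|_\infty\le M$.
\begin{enumerate}
\item[(a)] There are no resonances in $\Lambda$. The order of vanishing of
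$s_V$ at $\lambda\in\Lambda$ is the multiplicity of $-\lambda$ as a resonance.
\item[(b)] On each of the two real half-lines $\pm\lambda\ge r_0$, the
function $s_V$ has a continuous logarithm of modulus at most
$A|\lambda|^{d-2}$.
\item[(c)] $\ln|s_V(\lambda)|\le H(\lambda)+A|\lambda|^{d-1}\ln|\lambda|$
for $\lambda\in\Lambda\cap\C_+$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X=VR_0(-\lambda)$ and $Y=VR_0(\lambda)$. On $\Lambda$ we have
$\|Y\|\le1/8$, so $D_V\ne0$ there. Since $I+X=(I+Y)(I+Q)$,
$$D_V(-\lambda)=s_V(\lambda)\,D_V(\lambda)\,
\exp\sum_{j=1}^{d-1}\frac{(-1)^j}{j}\tr(X^j-Y^j).$$
Indeed, for $Y$ of finite rank this is the multiplicativity of the
determinant. The general case follows by approximating $Y$ in $\mathfrak S_d$
with $Q$ fixed. The last two factors are holomorphic and have no zeros in
$\Lambda$, so (iii) gives the claim.

(b) For real $\lambda\in\Lambda$ both $X$ and $Y$ have norm at most $1/8$, so
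$\|Q\|\le1/2$. The kernel of $P(\lambda)$ has modulus one, so its
Hilbert--Schmidt norm is constant. As in \cite{Fr,C05}, (ii) then bounds the
trace norm: $\|Q\|_1\le C|\lambda|^{d-2}$. The logarithm
$\sum_{j\ge1}(-1)^{j-1}j^{-1}\tr Q^j$ has modulus at most $2\|Q\|_1$.

(c) We begin as in \cite{St}. Let $Y_l$ be a spherical harmonic of degree $l$,
and let $k=l+(d-3)/2$, a non-negative integer. The expansion of a plane wave
in spherical harmonics \cite[Lemma 3]{St} gives
$$(P(\lambda)Y_l)(t\omega)=
(2\pi)^{d/2}i^l(\lambda t)^{1-d/2}J_{k+1/2}(\lambda t)\,Y_l(\omega).$$
Thus $P(\lambda)$ and $P(\bar\lambda)$ map an orthonormal basis of spherical
harmonics to two orthogonal systems with the same norms. By (ii), the non-zero
singular values of $R_0(\lambda)-R_0(-\lambda)$ are
$$b_l=\pi\int_0^a|J_{k+1/2}(\lambda t)|^2\,t\,dt,\qquad l\ge0,$$
with multiplicities $m_l=2l^{d-2}/(d-2)!+O((l+1)^{d-3})$.

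Kapteyn's inequality \cite[Section 8.7]{W} states that
$|J_k(w)|\le e^{g(k,w)}$ for integers $k\ge0$ and $w\in\C_+$. (For $k=0$ it is
the elementary bound $|J_0(w)|\le e^{\Im w}$.) Sonine's integral
\cite[Section 12.11]{W} states that
$$J_{k+1/2}(w)=\Big(\frac{2w}{\pi}\Big)^{1/2}
\int_0^{\pi/2}J_k(w\sin\alpha)\sin^{k+1}\alpha\,d\alpha .$$
Since $g$ increases along rays, these give
$b_l\le C|\lambda|e^{2g(k,a\lambda)}$. We have
$\|(I+Y)^{-1}V\|\le2M$, so Weyl's inequality for determinants yields
$$\ln|s_V(\lambda)|\le\sum_lm_l\ln(1+2Mb_l)
\le\sum_lm_l\ln\big(1+C|\lambda|e^{2g(k,a\lambda)}\big).$$
By \eqref{eq:g}, the terms with $k\ge e^3a|\lambda|$ contribute
$O(|\lambda|)$. In each remaining term the logarithm is at most
$2g_+(k,a\lambda)+\ln(1+C|\lambda|)$. Hence
$$\ln|s_V(\lambda)|\le\sum_{k<e^3a|\lambda|}2m_l\,g_+(k,a\lambda)
+C|\lambda|^{d-1}\ln|\lambda| .$$
Now $g_+$ is non-increasing in $\nu$ and at most $a|\lambda|$. So a term with
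$k=0$ is $O(|\lambda|)$, and for $k\ge1$
$$2m_l\,g_+(k,a\lambda)\le
\frac4{(d-2)!}\int_{k-1}^kg_+(\nu,a\lambda)\,\nu^{d-2}\,d\nu
+Ck^{d-3}|\lambda| .$$
Summing over $k<e^3a|\lambda|$ and using \eqref{eq:H} proves (c).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Every compact subset of $\Omega$ lies in a connected open set
$\Omega'\Subset\Omega$ containing $z_0$. Replacing $\Omega$ by $\Omega'$, we
may assume that $\|V(z)\|_\infty\le M$ on $\Omega$. With $r_0$ and $A$ as in
Proposition \ref{p:s}, define for $r\ge r_0$
\begin{align*}
W(z,\lambda)&=H(\lambda)+A|\lambda|^{d-1}\ln|\lambda|
-\ln|s_{V(z)}(\lambda)|,\\
F_r(z)&=r^{-d-2}\int_{G(r_0,2r)}W(z,\lambda)\dL(\lambda).
\end{align*}
Then $W\ge0$ by Proposition \ref{p:s}(c), and $F_r(z)$ is finite because
$s_{V(z)}\not\equiv0$. Since $s_{V(z)}(\lambda)$ is holomorphic in $z$,
Fatou's lemma and Tonelli's theorem show that $-F_r$ is plurisubharmonic.

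Let $\lambda_j(z)$ be the resonances of $-\Delta+V(z)$. We shall compare
$$\mu_{z,r}=r^{-d}\sum_j\delta_{-\lambda_j(z)/r}
\qquad\text{and}\qquad \mu=\frac1{2\pi}\Delta H,$$
where the Laplacian is taken in the sense of distributions on $\C$.

\begin{lemma}\label{l:key}
{\rm(a)} For each $z\in\Omega$, as $r\to\infty$ outside a discrete set,
$$N_{V(z)}(r)=\frac{c_da^d}{d}r^d
-\frac1{2\pi}\int_0^\pi W(z,re^{i\theta})\,d\theta+O(r^{d-1}\ln r).$$
{\rm(b)} Let $K\subset\Omega$ be compact, and let
$\eta\in C_c^\infty(\{|\lambda|<2\})$ be real. There is a constant $C$ such
that
$$|\langle\mu_{z,r}-\mu,\eta\rangle|\le C\big(F_r(z)+r^{-1}\ln r\big),
\qquad z\in K,\ r\ge C.$$
\end{lemma}

\begin{proof}
It suffices to work in a small neighborhood of a given point $z_1\in\Omega$.
Choose $R\ge r_0$ so that $s_{V(z_1)}$ has no zeros on the semicircle
$\{|\lambda|=R,\ \Im\lambda\ge0\}$. For $z$ near $z_1$ we have
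$n_{V(z)}(R)\le C$, and $|s_{V(z)}'/s_{V(z)}|\le C$ on this semicircle.
Continue the logarithm of Proposition \ref{p:s}(b) from the negative half-line
over the semicircle. On the positive half-line it differs from the logarithm
given there by a bounded constant. We obtain a continuous logarithm $L$ of
$s_{V(z)}$ with
$$|L(\lambda)|\le C|\lambda|^{d-2}\quad\text{on }\Gamma(R,\infty),$$
uniformly for $z$ near $z_1$. By Proposition \ref{p:s}(a), the zeros of
$s_{V(z)}$ in $G(R,\infty)$ are exactly the points $-\lambda_j(z)$ with
$|\lambda_j(z)|>R$.

For (a), let $r>R$ be different from all the $|\lambda_j(z)|$. Lemma
\ref{l:green}, applied with the harmonic function $\ln(r/|\lambda|)$, gives
$$\sum_{R<|\lambda_j(z)|<r}\ln\frac r{|\lambda_j(z)|}
=\frac1{2\pi}\int_0^\pi\ln|s_{V(z)}(re^{i\theta})|\,d\theta+O(r^{d-2}).$$
For fixed $z$ the left side is $N_{V(z)}(r)+O(\ln r)$. Now use the
definitions of $W$ and $c_d$.

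For (b), apply Lemma \ref{l:green} with the function $\eta(\lambda/r)$, and
with any outer radius beyond $2r$ that avoids the zeros. The integral over
$\Gamma$ is $O(r^{d-2})$, and at most $C$ resonances are omitted. Dividing by
$r^d$, we get
$$2\pi\langle\mu_{z,r},\eta\rangle=r^{-d-2}\int_{G(R,2r)}
\ln|s_{V(z)}(\lambda)|\,(\Delta\eta)(\lambda/r)\dL+O(r^{-2}),$$
uniformly for $z$ near $z_1$. Since $H$ is homogeneous of degree $d$ and
vanishes outside $\C_+$,
$$2\pi\langle\mu,\eta\rangle=r^{-d-2}\int_{G(R,2r)}
H(\lambda)\,(\Delta\eta)(\lambda/r)\dL+O(r^{-d-2}).$$
Subtract, and use
$\big|H-\ln|s_{V(z)}|\big|\le W+A|\lambda|^{d-1}\ln|\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $V(z_0)\in\M_a$, we have $N_{V(z_0)}(t)=c_da^dt^d/d+o(t^d)$. By Lemma
\ref{l:key}(a), $\int_0^\pi W(z_0,te^{i\theta})\,d\theta=o(t^d)$ outside a
discrete set of $t$. Integrate against $t\,dt$, and then apply Lemma
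\ref{l:harnack}. This gives, as $r\to\infty$,
\begin{equation}\label{eq:F}
F_r(z_0)\to0,\qquad\int_KF_r\dL\to0\quad
\text{for every compact }K\subset\Omega.
\end{equation}

It remains to pass from test functions to sectors. By \eqref{eq:F} and Lemma
\ref{l:key}(b), $\mu$ is the limit of the positive measures $\mu_{z_0,r}$ on
$\{|\lambda|<2\}$. By homogeneity it is a positive measure on $\C$, with no
mass at $0$. Extend $h_d$ by zero to $(-\pi/2,3\pi/2)$. In the polar
coordinates $\lambda=te^{i\alpha}$,
\begin{equation}\label{eq:mu}
\mu=\frac{a^d}{2\pi}\,t^{d-1}dt\otimes(h_d''+d^2h_d)
=\frac{a^d}{2\pi}\,t^{d-1}dt\otimes d\sigma(\alpha).
\end{equation}
To see the second equality, note that $h_d''$ is a measure by the first. So
the distribution $h_d'$ is a function, and it agrees with the classical
derivative away from $0$ and $\pi$. By Lemma \ref{l:hd}, $\sigma$ is
continuous away from these two points. By \eqref{eq:mu} it is non-decreasing.

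Fix $0<t\le1$ and $0\le\varphi<\theta\le\pi$. Let $S$ be the closed sector of
radius $t$ between the angles $\varphi$ and $\theta$, except that we replace
$\varphi$ by $-1$ if $\varphi=0$, and $\theta$ by $\pi+1$ if $\theta=\pi$.
This does not change $\sigma(\varphi)$ or $\sigma(\theta)$. By \eqref{eq:mu},
$$\mu(\partial S)=0,\qquad
\mu(S)=\frac{(at)^d}{2\pi d}\big(\sigma(\theta)-\sigma(\varphi)\big).$$
Let $K\subset\Omega$ be compact. All resonances in $\C_+$ have modulus less
than $r_0$, so their number is bounded for $z\in K$. Hence, uniformly on $K$,
$$r^d\mu_{z,r}(S)=n_{V(z)}(tr,\pi+\varphi,\pi+\theta)+O(1).$$
Given $\epsilon>0$, choose $\eta_\pm\in C_c^\infty(\{|\lambda|<2\})$ with
$\eta_-\le\mathbf 1_S\le\eta_+$ and
$\langle\mu,\eta_+-\eta_-\rangle<\epsilon/2$. Lemma \ref{l:key}(b), applied to
$\eta_+$ and $\eta_-$, gives a constant $C_\epsilon$ such that
\begin{equation}\label{eq:sector}
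\bigg|\frac{n_{V(z)}(tr,\pi+\varphi,\pi+\theta)}{r^d}
-\frac{(at)^d}{2\pi d}\big(\sigma(\theta)-\sigma(\varphi)\big)\bigg|
\le\epsilon+C_\epsilon F_r(z)
\end{equation}
for all $z\in K$ and $r\ge C_\epsilon$.

Take $t=1$, integrate over $K$, and use \eqref{eq:F}. Since $\epsilon$ is
arbitrary, this proves the assertion about sectors. The assertion about
$n_{V(z)}(r)$ follows from the case $\varphi=0$, $\theta=\pi$, because
$n_{V(z)}(r)=n_{V(z)}(r,\pi,2\pi)+O(1)$ on $K$.
\end{proof}

\section{Proof of Theorem \ref{t:polar}}

A set is pluripolar if it lies in the set where some plurisubharmonic function
equals $-\infty$. By Josefson's theorem this is a local property, and it is
preserved by countable unions \cite[Section 4.7]{K}. Exhausting $\Omega$, we
may therefore assume again that $\|V(z)\|_\infty\le M$, and use the notation
of Section \ref{s:main}.

Since $W\ge0$ and $N_{V(z)}$ is continuous in $r$, Lemma \ref{l:key}(a) gives
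$$\limsup_{r\to\infty}r^{-d}N_{V(z)}(r)\le c_da^d/d
\qquad\text{for every }z\in\Omega.$$

For the lower bounds, use \eqref{eq:F} to choose $r_j\to\infty$ with
$\sum_{j\ge1}F_{r_j}(z_0)<\infty$. The function $\Psi=-\sum_{j\ge1}F_{r_j}$
is a decreasing limit of plurisubharmonic functions and is finite at $z_0$.
So it is plurisubharmonic, and $E=\{\Psi=-\infty\}$ is pluripolar. If
$z\notin E$, then $F_{r_j}(z)\to0$. By \eqref{eq:sector} with $K=\{z\}$,
$$r_j^{-d}\,n_{V(z)}(tr_j,\pi,\pi+\theta)\to
\frac{(at)^d}{2\pi d}\,\sigma(\theta),
\qquad0<t\le1,\quad0<\theta\le\pi.$$
Subtract $r_j^{-d}n_{V(z)}(0)$, which tends to zero, and integrate against
$dt/t$ over $(0,1)$. Fatou's lemma gives
$$\liminf_{j\to\infty}r_j^{-d}N_{V(z)}(r_j,\pi,\pi+\theta)
\ge\frac{a^d}{2\pi d^2}\,\sigma(\theta).$$
For $\theta=\pi$ the right side is $c_da^d/d$, which proves the first
assertion. For $0<\theta<\pi$ we obtain the second, since $\sigma$ is
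non-decreasing and so $\sigma(\theta)\ge\sigma(0+)=h_d'(0+)\ge0$. \qed

\end{document}
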